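\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nsw}{\mathrm{NSW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\KL}{D_{\mathrm{KL}}(\mathbf{w}\,\|\,\mathbf{u})}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}

\title{Approximating the Weighted Nash Social Welfare\\ via an Ascending Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted Nash Social Welfare problem asks for a division of $m$ indivisible items among $n$ agents with additive valuations that maximizes the geometric mean of their values, weighted by a probability vector $\mathbf{w}$. Brown, Laddha, Pittu, and Singh approximated it within a factor of $4\exp(\frac{1}{2e}+2\KL)$, where $\mathbf{u}$ is the uniform distribution, and Feng and Li lowered the factor to $e^{1/e}+\eps$. Both proofs, and a later simplification by Feng, Hu, and Li, solve a relaxation and then round its solution.

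We give a short, self-contained proof of both guarantees in which nothing is solved or rounded. The algorithm is a single loop: an agent that has spent too little takes the item with the best ratio of value to cost and raises its price by a fixed step. One invariant, proved from two elementary inequalities for the exponential function, yields both the approximation factor and the running time.
\end{abstract}

\section{Introduction}

An instance of the weighted Nash Social Welfare problem consists of a set $\cA$ of $n$ agents, a set $\cG$ of $m$ indivisible items, values $v_{ij}\geq 0$ for $i\in\cA$ and $j\in\cG$, and weights $w_i\geq 0$ with $\sum_{i\in\cA}w_i=1$. A bundle $S\subseteq\cG$ is worth $v_i(S)=\sum_{j\in S}v_{ij}$ to agent $i$. We seek an assignment $\sigma:\cG\to\cA$ for which $\prod_{i}v_i(\sigma^{-1}(i))^{w_i}$ is as large as possible. Taking natural logarithms, we write
\[
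  \nsw(\sigma)=\sum_{i\in\cA}w_i\log v_i(\sigma^{-1}(i))
  \qquad\text{and}\qquad
  \opt=\max_{\sigma}\nsw(\sigma).
\]
An additive loss of $\alpha$ in this objective is an approximation factor of $e^{\alpha}$ for the product.

The objective comes from bargaining theory \cite{Nas50}, where weights model unequal bargaining power \cite{Kal77}. For indivisible items, it is a standard compromise between efficiency and fairness \cite{CKM19}. With equal weights, there is a combinatorial constant-factor approximation algorithm \cite{BKV18}. With arbitrary weights, all the constant-factor algorithms that we know of round a mathematical program. We show that a plain ascending auction suffices.

\subsection{Our Results and Contributions}

Our purpose is to give a simple proof of the main theorem of Brown, Laddha, Pittu, and Singh. In its statement, $\KL=\log n+\sum_{i}w_i\log w_i$, which is non-negative by Jensen's inequality.

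\begin{theorem}[{\cite[Theorem 1]{BLPS24}}]\label{thm:blps}
For every instance of weighted Nash Social Welfare, one can compute in polynomial time an assignment $\sigma$ with
\[
  \nsw(\sigma)\geq \opt-2\log 2-\frac{1}{2e}-2\,\KL .
\]
\end{theorem}

Our argument has no use for the divergence term. At no extra cost it gives the following stronger bound, which Feng and Li \cite{FL25} first obtained with a different algorithm.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, Algorithm~\ref{alg:auction} with suitable parameters runs in time polynomial in the input size and $1/\eps$, and returns an assignment $\sigma$ with
\[
  \nsw(\sigma)\geq\opt-\frac1e-\eps .
\]
If the values are integers bounded by $V$, it makes $O\bigl(\frac{m^2}{\eps}\log\frac{mV}{\eps}\bigr)$ bids.
\end{theorem}

Theorem~\ref{thm:blps} follows by taking $\eps=\frac12$, because $\frac1e+\frac12<1<2\log 2$.

\paragraph{Comparison with Earlier Proofs.}
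The proof in \cite{BLPS24} solves a convex program, cancels cycles with respect to a second, non-convex objective, prunes the resulting forest using optimality conditions, and finishes with a matching. Feng and Li \cite{FL25} solve the configuration LP by the ellipsoid method with a knapsack oracle and apply Shmoys--Tardos rounding \cite{ST93}. They bound the rounding loss by a theorem of \cite{BKV18} on allocations that are envy-free up to one item. The simplest earlier proof that we know of, and the closest to ours, is that of Feng, Hu, and Li \cite{FHL26}. They define a concave objective by water-filling and discretize it into an LP of polynomial size. They still need an LP solver, Shmoys--Tardos rounding with its decomposition into matchings, and an analysis of that rounding on an auxiliary instance with identical agents.

Our proof uses none of these tools, and no fractional assignment appears in it. It consists of Claim~\ref{claim:cost} and Lemmas~\ref{lem:invariant} and~\ref{lem:prices}. The only outside algorithm is bipartite matching, used once to recognize instances with $\opt=-\infty$.

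\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Normalization.}
Values and weights are rational numbers written in binary. Agents of weight zero contribute nothing to the objective, so we delete them. Then $\opt>-\infty$ exactly when the agents can be matched to distinct items that they value positively. We test this, and return any assignment if the test fails. Scaling one agent's values shifts $\nsw(\sigma)$ and $\opt$ equally, so we may also clear denominators. Hence we assume throughout that
\[
  w_i>0,\qquad v_{ij}\in\{0,1,\dots,V\},\qquad \opt\geq 0,
\]
where $\log V$ is polynomial in the input size.

\paragraph{The Cost Function.}
Agents will read prices through the increasing function
\[
  c(t)=\begin{cases} e\cdot t & \text{if } 0\leq t\leq 1,\\ e^{t} & \text{if } t\geq 1.\end{cases}
\]
The line $et$ is tangent to $e^t$ at $t=1$, so $et\leq c(t)\leq e^t$ for all $t\geq0$.

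\begin{claim}\label{claim:cost}
Let $t_1,\dots,t_d>0$ have sum $s$, and let $\theta\geq 1/e$. Then
\begin{enumerate}
\item[(a)] $\sum_k c(t_k)\leq e^{s}$;
\item[(b)] $\sum_k c(t_k)\geq e^{s-\theta}$, provided that $s-t_1\leq\theta\leq s$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Since $c(t)/t$ is non-decreasing, $\sum_k c(t_k)\leq\sum_k t_k\,c(s)/s=c(s)\leq e^s$.

(b) Let $x=s-\theta$, so that $0\leq x\leq t_1$. If $t_1\geq1$, then $e^x\leq e^{t_1}=c(t_1)$. Otherwise $x\in[0,1]$, where the exponential function has slope at most $e$, and so
\[
  e^x\leq 1+ex\leq e\theta+ex=es\leq\sum_k c(t_k).\qedhere
\]
\end{proof}

\subsection{Technical Overview}

Suppose that the items carry prices. An agent with utility $w_i\log v_i(S)$ regards a payment of $p$ as dividing its value by $e^{p/w_i}$. This tells it how to compare single items. To assemble a bundle from many cheap items, it should instead compare their value per unit of price. Ranking the items by $v_{ij}/c(p_j/w_i)$ does the former for expensive items and the latter for cheap ones. Each agent draws the line between the two at its own weight, which is why unequal weights cause no loss.

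Let $h_i$ be the best ratio available to agent $i$, and ignore the price step for now. By Claim~\ref{claim:cost}(a), no bundle of total price $P$ is worth more than $h_ie^{P/w_i}$ to this agent. By Claim~\ref{claim:cost}(b), an agent that buys items of the best ratio, and stops as soon as it has spent $\theta w_i$, comes within a factor $e^{\theta}$ of this bound. When we take logarithms and sum with weights, the total price of all items appears once for the optimum and once for the auction, and it cancels. The remaining loss is $\theta$, which can be as small as $1/e$.

\subsection{Related Work}

The unweighted problem is APX-hard \cite{Lee17}. Cole and Gkatzelis \cite{CG15} obtained the first constant factor for it by rounding a spending-restricted market equilibrium, and convex relaxations followed in \cite{CDG17,AGSS17}. Barman, Krishnamurthy, and Vaish \cite{BKV18} reached $e^{1/e}+\eps$, and Viswanathan \cite{Vis26} recently went below $e^{1/e}$. For arbitrary weights and submodular valuations, \cite{GHL23} gave an $O(n\max_i w_i)$-approximation by local search, and \cite{FHLZ25,BFH26} gave constant factors through the configuration LP.

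Our proof draws on three existing ideas. First, raising prices in small steps while maintaining approximate optimality for each bidder is the auction method of \cite{KC82,DGS86,Ber88}. It was applied to markets with divisible goods in \cite{GK06}, and to the spending-restricted equilibria used for unweighted Nash Social Welfare in \cite{GHV19}. Second, \cite{BKV18} certify an integral assignment in the unweighted case by prices under which spending is balanced up to one item. Our stopping rule produces a weighted form of that balance. Third, our upper bound \eqref{eq:upper} is a dual form of the relaxation in \cite{FHL26}: the coefficient of $x_{ij}$ in their linear function $g_i(x_i,h)$ equals $c^{-1}(e\,v_{ij}/h)$. What we add is the auction with costs $c(p_j/w_i)$ and spending thresholds $\theta w_i$, and the observation that it nearly meets this bound with an integral assignment.

\section{Approximation Algorithm}

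The algorithm has two rational parameters, a threshold $\theta\in[1/e,1]$ and a step $\delta\in(0,\frac{1}{m+1}]$. It maintains disjoint bundles $S_i\subseteq\cG$ and prices $p_j\geq0$. We write $p(S)=\sum_{j\in S}p_j$.

\begin{definition}[Active Agents and Best Ratios]
Agent $i$ is \emph{active} if $p(S_i)<\theta w_i$. Its \emph{ratio} for item $j$ and its \emph{best ratio} at the current prices are
\[
  r_{ij}=\frac{v_{ij}}{c\bigl((p_j+\delta)/w_i\bigr)}
  \qquad\text{and}\qquad
  h_i=\max_{j\in\cG}r_{ij}.
\]
\end{definition}

Every agent values some item, so $h_i>0$. Prices will only rise, so $h_i$ never increases.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Ascending Auction for Weighted Nash Social Welfare}\label{alg:auction}
$p_j\leftarrow0$ for all $j\in\cG$, and $S_i\leftarrow\emptyset$ for all $i\in\cA$\;
\While{some agent $i$ is active}{
  choose an item $j\in\cG$ with $r_{ij}\geq e^{-\delta}h_i$\;
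  raise $p_j$ by $\delta$, take $j$ from its holder (if any), and put it in $S_i$\;
}
\textbf{Output.} $\sigma$ that gives $S_i$ to agent $i$, with any other items assigned arbitrarily\;
\end{algorithm}
\medskip

We call an iteration a \emph{bid} by $i$ on $j$. An agent may bid on an item that it already holds. The factor $e^{-\delta}$ in the choice of $j$ serves only to let us compare ratios with finite precision.

The analysis consists of two lemmas, which we prove in Section~\ref{sec:analysis}. The first says that the desired guarantee holds throughout the auction, provided that each active agent is credited with $h_i$ in place of its value.

\begin{lemma}\label{lem:invariant}
Let $y_i=h_i$ if agent $i$ is active, and $y_i=v_i(S_i)$ otherwise. Initially and after every bid,
\[
  \sum_{i\in\cA}w_i\log y_i\;\geq\;\opt-\theta-(m+1)\delta .
\]
\end{lemma}

\begin{lemma}\label{lem:prices}
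No price ever exceeds $3+2\log(V/\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=1/\lceil 2(m+1)/\eps\rceil$, and let $\theta$ be a multiple of $\delta$ in $[\frac1e,\frac1e+\frac\eps2]$. Each bid raises one price by $\delta$, so by Lemma~\ref{lem:prices} the auction ends after at most
\[
  \frac m\delta\Bigl(3+2\log\frac V\delta\Bigr)=O\Bigl(\frac{m^2}{\eps}\log\frac{mV}{\eps}\Bigr)
\]
bids. At that point no agent is active, and Lemma~\ref{lem:invariant} gives
\[
  \nsw(\sigma)\geq\sum_{i\in\cA}w_i\log v_i(S_i)\geq\opt-\theta-(m+1)\delta\geq\opt-\frac1e-\eps .
\]

It remains to implement a bid. Prices are polynomially bounded multiples of $\delta$, so we can test exactly whether an agent is active, and $t=(p_j+\delta)/w_i$ is a rational number of polynomial length. For an item with $v_{ij}>0$, the number $\log r_{ij}$ equals $\log(v_{ij}/t)-1$ if $t\leq1$, and $\log v_{ij}-t$ otherwise. We compute these numbers within an additive error of $\delta/2$, which takes polynomial time, and choose an item with the largest estimate. This item satisfies $r_{ij}\geq e^{-\delta}h_i$.
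\end{proof}

\section{Analysis via the Prices}\label{sec:analysis}

We first prove Lemma~\ref{lem:invariant} by comparing both of its sides with $\sum_i w_i\log h_i+p(\cG)$. We then deduce Lemma~\ref{lem:prices} from it.

\subsection{The Invariant}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Let $T_i$ be the bundle of agent $i$ in an optimal assignment. The definition of $h_i$ and Claim~\ref{claim:cost}(a) give
\begin{equation}\label{eq:bundle}
  v_i(T_i)\leq h_i\sum_{j\in T_i}c\Bigl(\frac{p_j+\delta}{w_i}\Bigr)
  \leq h_i\exp\Bigl(\frac{p(T_i)+\delta|T_i|}{w_i}\Bigr).
\end{equation}
Taking logarithms, multiplying by $w_i$, and summing over the agents, we get
\begin{equation}\label{eq:upper}
  \opt\leq\sum_{i\in\cA}w_i\log h_i+p(\cG)+m\delta .
\end{equation}

Next, we show that every agent $i$ satisfies
\begin{equation}\label{eq:lower}
  y_i\geq h_i\exp\Bigl(\frac{p(S_i)}{w_i}-\theta-\delta\Bigr).
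\end{equation}
If $i$ is active, then $y_i=h_i$ and the exponent is negative, so \eqref{eq:lower} holds. Suppose that $i$ is not active; in particular, $S_i\neq\emptyset$. For each $j\in S_i$, the latest bid on $j$ was made by $i$ and set the current price $p_j$. The best ratio of $i$ has not increased since it chose that bid, so
\[
  v_{ij}\geq e^{-\delta}h_i\,c(p_j/w_i)\qquad\text{for all } j\in S_i .
\]
Let $g$ be the item of $S_i$ that received a bid most recently. Just before that bid, agent $i$ was active and already held all of $S_i\setminus\{g\}$ at the current prices. Hence
\[
  p(S_i)-p_g<\theta w_i\leq p(S_i).
\]
So Claim~\ref{claim:cost}(b) applies to the numbers $p_j/w_i$ for $j\in S_i$, with $t_1=p_g/w_i$. It yields
\[
  y_i=v_i(S_i)\geq e^{-\delta}h_i\sum_{j\in S_i}c(p_j/w_i)
  \geq e^{-\delta}h_i\exp\Bigl(\frac{p(S_i)}{w_i}-\theta\Bigr),
\]
which is \eqref{eq:lower}.

An item that has received a bid always has a holder, so $\sum_i p(S_i)=p(\cG)$. Therefore \eqref{eq:lower} and \eqref{eq:upper} give
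\[
  \sum_{i\in\cA}w_i\log y_i\geq\sum_{i\in\cA}w_i\log h_i+p(\cG)-\theta-\delta
  \geq\opt-\theta-(m+1)\delta .\qedhere
\]
\end{proof}

\subsection{Bounding the Prices}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Consider the state just before agent $i$ bids on item $j$, and let $q=p_j+\delta$ be the new price. Every agent $k$ has $y_k\leq V/\delta$, because $v_k(S_k)\leq mV\leq V/\delta$ and $h_k\leq V/c(\delta/w_k)\leq V/\delta$. So the agents other than $i$ contribute at most $\log(V/\delta)$ to the sum in Lemma~\ref{lem:invariant}. That sum is at least $-2$, since $\opt\geq0$, $\theta\leq1$, and $(m+1)\delta\leq1$. As $i$ is active, we have $y_i=h_i$, and hence
\[
  w_i\log h_i\geq-2-\log(V/\delta).
\]
If $q\leq w_i$, then $q\leq1$ and we are done. Otherwise, the choice of $j$ gives $e^{q/w_i}=c(q/w_i)\leq e^{\delta}V/h_i$, and so
\[
  q\leq w_i(\delta+\log V)-w_i\log h_i\leq 3+2\log(V/\delta).\qedhere
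\]
\end{proof}

\section{Conclusion and Open Questions}

We have shown that an ascending auction approximates the weighted Nash Social Welfare within a factor arbitrarily close to $e^{1/e}$, which in particular proves the main theorem of \cite{BLPS24}. Can this factor be improved for arbitrary weights? Inequality \eqref{eq:bundle} holds for every bundle, so the right side of \eqref{eq:upper} also bounds the configuration LP. That LP has integrality gap $e^{1/e}$ in the weighted case \cite{BFH26}, so an improvement would need a different upper bound on $\opt$.

It would also be interesting to know whether an auction can replace the configuration LP for submodular valuations. Our proof uses additivity when it assigns each item a ratio that does not depend on the bidder's bundle, and we do not know how to avoid this.

\begin{thebibliography}{CKM{\textsuperscript{+}}19}
\small

\bibitem[AGSS17]{AGSS17}
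N.~Anari, S.~Oveis Gharan, A.~Saberi, and M.~Singh.
Nash social welfare, matrix permanent, and stable polynomials. In \emph{ITCS}, 2017.

\bibitem[Ber88]{Ber88}
D.~P. Bertsekas.
The auction algorithm: A distributed relaxation method for the assignment problem. \emph{Annals of Operations Research}, 14, 1988.

\bibitem[BFH\textsuperscript{+}26]{BFH26}
X.~Bei, Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang.
Nash social welfare with submodular valuations: Approximation algorithms and integrality gaps. 2026.

\bibitem[BKV18]{BKV18}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations. In \emph{EC}, 2018.

\bibitem[BLPS24]{BLPS24}
A.~Brown, A.~Laddha, M.~R. Pittu, and M.~Singh.
Approximation algorithms for the weighted Nash social welfare via convex and non-convex programs. In \emph{SODA}, 2024. arXiv:2401.02918.

\bibitem[CDG\textsuperscript{+}17]{CDG17}
R.~Cole, N.~R. Devanur, V.~Gkatzelis, K.~Jain, T.~Mai, V.~V. Vazirani, and S.~Yazdanbod.
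Convex program duality, Fisher markets, and Nash social welfare. In \emph{EC}, 2017.

\bibitem[CG15]{CG15}
R.~Cole and V.~Gkatzelis.
Approximating the Nash social welfare with indivisible items. In \emph{STOC}, 2015.

\bibitem[CKM\textsuperscript{+}19]{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[DGS86]{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
Multi-item auctions. \emph{Journal of Political Economy}, 94(4), 1986.

\bibitem[FHL26]{FHL26}
Y.~Feng, W.~Hu, and S.~Li.
New convex programming technique for Nash social welfare and scheduling. In \emph{ICALP}, 2026. arXiv:2604.24120.

\bibitem[FHLZ25]{FHLZ25}
Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang.
Constant approximation for weighted Nash social welfare with submodular valuations. In \emph{STOC}, 2025.

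\bibitem[FL25]{FL25}
Y.~Feng and S.~Li.
A note on approximating weighted Nash social welfare with additive valuations. \emph{TheoretiCS}, Article 17, 2025. Preliminary version in \emph{ICALP}, 2024. arXiv:2404.15607.

\bibitem[GHL\textsuperscript{+}23]{GHL23}
J.~Garg, E.~Husi\'c, W.~Li, L.~A. V\'egh, and J.~Vondr\'ak.
Approximating Nash social welfare by matching and local search. In \emph{STOC}, 2023.

\bibitem[GHV19]{GHV19}
J.~Garg, E.~Husi\'c, and L.~A. V\'egh.
Auction algorithms for market equilibrium with weak gross substitute demands. arXiv:1908.07948, 2019.

\bibitem[GK06]{GK06}
R.~Garg and S.~Kapoor.
Auction algorithms for market equilibrium. \emph{Mathematics of Operations Research}, 31(4), 2006.

\bibitem[Kal77]{Kal77}
E.~Kalai.
Nonsymmetric Nash solutions and replications of 2-person bargaining. \emph{International Journal of Game Theory}, 6, 1977.

\bibitem[KC82]{KC82}
A.~S. Kelso and V.~P. Crawford.
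Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.

\bibitem[Lee17]{Lee17}
E.~Lee.
APX-hardness of maximizing Nash social welfare with indivisible items. \emph{Information Processing Letters}, 122, 2017.

\bibitem[Nas50]{Nas50}
J.~F. Nash.
The bargaining problem. \emph{Econometrica}, 18(2), 1950.

\bibitem[ST93]{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.

\bibitem[Vis26]{Vis26}
V.~Viswanathan.
A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations. arXiv:2607.13340, 2026.

\end{thebibliography}
\end{document}
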